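\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbb{E}^{\circ}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\po}{\mathbb{P}^{\circ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
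\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\bf\large Martingale Solutions of the FENE Dumbbell Model\\
Driven by Transport and Stretching Noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the incompressible Navier--Stokes equations coupled with the Fokker--Planck equation of FENE dumbbells, without centre-of-mass diffusion, under a Stratonovich noise which transports the fluid and stretches the polymers. Let $k$ be the exponent of the spring potential and $\gamma$ the longitudinal intensity of the stretching. For $k>1+\gamma$, we construct martingale solutions on arbitrary time intervals, on the torus of any dimension $d\ge2$, from large data of finite free energy. For isotropic noise we show that this condition is also necessary: if $\gamma>0$ and $k\le 1+\gamma$, then no solution has finite free energy and dissipation, however short the time interval. The principal obstacle to existence is that the energy estimates give no compactness of the velocity gradient or of the polymer density. We obtain it from a local monotonicity inequality for the polymer stress along trajectories, combined with a parabolic div-curl lemma.
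\end{abstract}

\section{Introduction}

We investigate global weak solutions for a dilute polymeric fluid stirred by a random velocity field which is white in time.

Let $\T=(\R/2\pi\mathbb Z)^d$, $d\ge2$, with normalized Lebesgue measure, and let $\B$ be the open unit ball of $\R^d$. For $k>0$, the finitely extensible nonlinear elastic (FENE) potential is
$$
U(R)=-k\log(1-|R|^2),\qquad R\in\B .
$$
The velocity $u(t,x)$ and the density $f(t,x,R)$ of polymers with end-to-end vector $R$ satisfy
\be\label{ns}
du+(u\cdot\nabla u-\nu\Delta u+\nabla \pi)\,dt+\sum_j(\sigma_j\cdot\nabla u+\nabla \pi_j)\circ dW^j=\dv\tau(f)\,dt,\qquad \dv u=0,
\ee
\be\label{fp}
\begin{split}
df+\big(u\cdot\nabla_xf+\dv_R(\nabla u\,Rf)\big)dt&+\sum_j\big(\sigma_j\cdot\nabla_xf+\dv_R(\nabla\sigma_jRf)\big)\circ dW^j\\
&=\dv_R(\nabla_Rf+f\nabla U)\,dt,
\end{split}
\ee
with no flux through $\partial\B$, and with stress and initial condition
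\be\label{ic}
\tau(f)=\int_\B R\otimes\nabla U(R)\,f\,dR,\qquad (u,f)|_{t=0}=(u_0,f_0).
\ee
Here $\nu>0$, $(\nabla u)_{il}=\partial_lu_i$, $\pi$ and $\pi_j$ are pressures, the $\sigma_j$ are smooth divergence-free vector fields, and the $W^j$, $j\ge1$, are independent Brownian motions.

For the deterministic system, global weak solutions were constructed by Lions and Masmoudi \cite{LM} in the corotational case, and by Barrett and S\"uli \cite{BS} when a diffusion in $x$ is added to \eqref{fp}. The model with neither modification was solved by Masmoudi \cite{Mas}, for every $k>0$ and for data satisfying a $\log^2$ condition slightly stronger than finiteness of the free energy.

Polymers in random flows are a classical model of the coil-stretch transition, see, e.g., \cite{BFL,Che,MV}. The stochastic equation \eqref{fp} with a \emph{prescribed} smooth velocity was analysed by Flandoli and Tahraoui \cite{FT} for Hookean springs and by Butori and Tahraoui \cite{BT} for FENE springs. The relevant measure of the noise is
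\be\label{gam}
\gamma=\sup_{x\in\T,\,|\n|=1}\gamma(x,\n),\qquad \gamma(x,\n)=\frac12\sum_j\big(\n\cdot\nabla\sigma_j(x)\n\big)^2 .
\ee
In an isotropic flow, the averaged stationary density behaves like $(1-|R|)^{k/(1+\gamma)}$ near $\partial\B$, and $k/(1+\gamma)=1$ is singled out as a critical value in \cite{BT}, following \cite{MV}. The results of \cite{BT} require either a cut-off of the noise near $\partial\B$, or $k>1+\gamma$ together with a further smallness condition on the noise. The construction of weak solutions outside that regime is stated there as an open problem. When the polymers act back on the fluid, local strong solutions are known for stochastic Oldroyd models \cite{MM}, but we know of no global existence result for \eqref{ns}--\eqref{ic}, even for small noise.

We prove that the coupled system has global martingale solutions whenever
\be\label{thr}
k>1+\gamma ,
\ee
with no cut-off and no other smallness assumption. For nontrivial isotropic noise, \eqref{thr} is necessary and sufficient for solvability in the class of finite free energy and dissipation, which is the class used in \cite{Mas}. Four issues have to be addressed.

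(i). The product $\nabla u\,f$ and the work $\tau:\nabla u$ involve only weakly convergent factors. In \cite{Mas} they are handled through a transport equation for a defect measure. We instead regard the stress as a functional of the history of the velocity gradient along a trajectory, using the Langevin description of the dumbbells \cite{JL,JLL}. We prove that this functional is locally monotone (Proposition \ref{mono}). Nearby histories are compared by a Girsanov transformation of the thermal noise, with $W$ frozen, and distant ones by the energy identity. The inequality carries an exponential weight, as in the theory of locally monotone equations \cite{LR,RSZ}.

(ii). The momentum equation must supply the opposite inequality, although its noise is of first order and its dissipation may concentrate. We separate the contribution of the pressures $\pi_j$, remove the remaining noise by a stochastic flow, and apply a div-curl lemma which is insensitive to concentrations (Lemma \ref{dc}).

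(iii). The argument in (ii) is pathwise and needs pathwise bounds. As in Wang \cite{Wan}, we obtain them by including weak and weak-* topologies in the Skorokhod--Jakubowski representation. We also let the Brownian motions vary with the approximation, since in general they cannot be kept fixed \cite{OS}.

(iv). Nonexistence must be shown for an arbitrary adapted velocity gradient, which could try to keep the dumbbells away from $\partial\B$. We exclude this by a logarithmic submartingale, supplemented by a two-particle estimate at $k=1+\gamma$.

Section 2 contains the existence result (Theorem \ref{main}). In Section 3 we prove that \eqref{thr} is sharp (Theorem \ref{sharp}), and then construct weak solutions of the passive equation of \cite{BT}, in $L^1$, for all $k$ and $\gamma$ (Proposition \ref{pass}). Auxiliary results are collected in the Appendix.

\section{Existence of martingale solutions}

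In this section we first study a single dumbbell in a given velocity gradient. We then introduce approximate solutions, prove their tightness, and identify the limit by monotonicity.

\subsection{Assumptions and main results}

Fix $T>0$ and put $Q_T=(0,T)\times\T$. The norm and inner product of $L^2(\T)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let $H$ be the subspace of divergence-free fields and $P$ the orthogonal projection onto $H$. We write $\la f,\psi\ra=\iint f\psi\,dR\,dx$ and
$$
\cT_j=\sigma_j\cdot\nabla_x,\qquad L_j=P\cT_j,\qquad \cX_j=\cT_j+(\nabla\sigma_jR)\cdot\nabla_R,\qquad q(R)=1-|R|^2 .
$$
With $f_\infty=e^{-U}/\int_\B e^{-U}$, the polymer free energy and its dissipation are
$$
\cF(f)=\iint f\log\frac f{f_\infty}\,dR\,dx,\qquad \cD(f)=\iint\frac{|\nabla_Rf+f\nabla U|^2}{f}\,dR\,dx .
$$
Suppose $f\ge0$ and $\int_\B f\,dR=1$ for a.e.\ $x$. Then
\be\label{elem}
\la f,U\ra\le\cF(f)+C,\qquad \int_\B f\,R\cdot\nabla U\,dR\le d+\Big(\int_\B\frac{|\nabla_Rf+f\nabla U|^2}{f}\,dR\Big)^{1/2}.
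\ee
The first bound is the entropy inequality, since $e^Uf_\infty$ is constant. For the second, test $\nabla_Rf+f\nabla U$ with $R\chi(R)$, where $\chi\uparrow1$ is a radially nonincreasing cut-off. Thus $\cD(f)<\infty$ implies that $\tau(f)\in L^2(\T)$, that $f/q$ and $\nabla_Rf$ are integrable, and hence that $f$ has zero trace on $\partial\B$.

We make the following assumptions.

\smallskip
{\bf (H1)} (Noise) The $\sigma_j$ are divergence-free and $\sum_j\|\sigma_j\|_{C^l}^2<\infty$ for every $l$.

{\bf (H2)} (Data) $u_0\in H$, $f_0\ge0$, $\int_\B f_0\,dR=1$ for a.e.\ $x$, and $\cF(f_0)<\infty$.

{\bf (H3)} (Coercivity) $k>1+\gamma$, where $\gamma$ is given by \eqref{gam}.

\begin{defn}\label{dsol}
A \emph{finite energy martingale solution} on $[0,T]$ consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $W^j$ for this filtration, and progressively measurable processes $u,f$ for which the following holds almost surely. The path $u$ is weakly continuous in $H$; for every $t$, $f(t)\ge0$ and $\int_\B f(t)\,dR=1$ a.e.;
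\be\label{fin}
\sup_{t\le T}\big(\|u(t)\|^2+\cF(f(t))\big)+\int_0^T\big(\|\nabla u\|^2+\cD(f)\big)dt<\infty;
\ee
and for all $t$, all smooth $\zeta\in H$ and all $\psi\in C^\infty(\T\times\overline\B)$,
\begin{align}
(u(t),\zeta)={}&(u_0,\zeta)+\int_0^t\Big[(u\otimes u-\nu\nabla u-\tau(f),\nabla\zeta)+\frac12\sum_j(u,L_j^2\zeta)\Big]ds\nonumber\\
&+\sum_j\int_0^t(u,L_j\zeta)\,dW^j,\label{wns}\\
\la f(t),\psi\ra={}&\la f_0,\psi\ra+\int_0^t\Big\la f,\ u\cdot\nabla_x\psi+(\nabla u\,R-\nabla U)\cdot\nabla_R\psi+\Delta_R\psi+\frac12\sum_j\cX_j^2\psi\Big\ra ds\nonumber\\
&+\sum_j\int_0^t\la f,\cX_j\psi\ra\,dW^j.\label{wfp}
\end{align}
\end{defn}

\begin{thm}\label{main}
Under {\bf (H1)}--{\bf (H3)}, for every $T>0$ problem \eqref{ns}--\eqref{ic} has a finite energy martingale solution on $[0,T]$. It satisfies
\be\label{main1}
\E\sup_{t\le T}\big(\|u\|^2+\cF(f)\big)+\E\int_0^T\big(\|\nabla u\|^2+\cD(f)+\la f,|\nabla U|^2\ra\big)dt\le C\big(1+\|u_0\|^2+\cF(f_0)\big),
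\ee
with $C$ independent of the data, and, for a.e.\ $t$,
\be\label{main2}
\frac12\E\|u(t)\|^2+\E\int_0^t\big(\nu\|\nabla u\|^2+(\tau(f),\nabla u)\big)ds\le\frac12\|u_0\|^2 .
\ee
\end{thm}

Assumptions {\bf (H1)}--{\bf (H3)} are in force for the rest of this section.

\subsection{Local monotonicity of the polymer stress}\label{sdb}

Let $(\Omega,\p)$ be a filtered probability space carrying the $W^j$. Let $b_j,c$ be progressively measurable $d\times d$ matrix processes such that, for all unit vectors $\n$,
\be\label{bc}
|c|+\sum_j|b_j|^2\le C_0,\quad \frac12\sum_j(\n\cdot b_j\n)^2\le\gamma,\quad \tr b_j=0,\quad \tr c=\frac12\sum_j\tr b_j^2 .
\ee
A second filtered space $(\Omega^\circ,\po)$ carries a $d$-dimensional Brownian motion $B$, the thermal noise, and a uniform random variable known at time zero. We write $\Eo$ for integration over $\Omega^\circ$ alone. Fix a $\B$-valued initial value $R_0$ on $\Omega\times\Omega^\circ$ with $\E\Eo U(R_0)<\infty$.

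A matrix process $A$ is \emph{admissible} if it is progressively measurable on $\Omega$ and $\E\int_0^T|A|^2dt<\infty$. For such $A$, consider
\be\label{sde}
dR=\big((A+c)R-\nabla U(R)\big)dt+\sum_jb_jR\,dW^j+\sqrt2\,dB ,
\ee
and set
$$
\tau[A]_t=\Eo\big(R_t\otimes\nabla U(R_t)\big),\qquad \cE_t=\Eo U(R_t),\qquad G_t=\Eo|\nabla U(R_t)|^2 .
$$
Clearly $|\tau[A]|^2\le G$. The dissipation rate of $U(R)$ is
$$
g=|\nabla U|^2-\Delta U-cR\cdot\nabla U-\frac12\sum_j\nabla^2U(b_jR,b_jR).
$$
Since $\nabla^2U=2kq^{-1}I+k^{-1}\nabla U\otimes\nabla U$, we have $g\ge(1-\frac{1+\gamma}k)|\nabla U|^2-C(1+|\nabla U|)$. By {\bf (H3)} there is $\eta>0$ with
\be\label{g}
4\eta|\nabla U|^2-C\le g\le C(1+|\nabla U|^2).
\ee
Constants in this subsection depend only on $d,k,\gamma,C_0,T,\nu$.

\begin{lem}\label{one}
Let $A$ be admissible.

(i) Equation \eqref{sde} has a unique solution. It stays in $\B$, and
\begin{gather}
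\E\Eo\sup_{t\le T}U(R_t)+\E\int_0^TG\,dt\le C\,\E\Big(1+\cE_0+\int_0^T|A|^2dt\Big),\label{one1}\\
d\cE=(\tau[A]:A-\Eo g)\,dt+\sum_j\tau[A]:b_j\,dW^j.\label{one2}
\end{gather}

(ii) There is a constant $m>0$ such that $\xi_t=\sup_{s\le t}e^{m(U(R_s)-U(R_0))}$ satisfies
\be\label{one3}
\E\Big(e^{-C\int_0^T(1+|A|^2)dt}\,\Eo\xi_T^2\Big)\le2 .
\ee
In particular $N_t=\Eo\xi_t$ is a finite, continuous, nondecreasing adapted process.

(iii) If $R_0$ is fixed and $|A|^2$ ranges over a uniformly integrable family on $\Omega\times(0,T)$, then $|\nabla U(R)|^2$ ranges over a uniformly integrable family on $\Omega\times\Omega^\circ\times(0,T)$. Here the filtration and $W,b_j,c$ may vary as well.

(iv) Suppose $\tr A=0$ and the $\po$-law of $R_0$ has a density $\mu_0$ of finite entropy. Then, $\p$-a.s., every $R_t$ has a $\po$-density $\mu_t$, and
\be\label{one4}
\int_\B\mu_t\log\mu_t+\frac12\int_0^t\!\!\int_\B\frac{|\nabla\mu_s|^2}{\mu_s}\le\int_\B\mu_0\log\mu_0+\frac12\int_0^tG\,ds .
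\ee
\end{lem}

\begin{proof}
The coefficients are locally Lipschitz in $\B$, so there is a unique solution up to the exit time. Until then,
$$
dU(R)=(\nabla U\cdot AR-g)dt+dM,\qquad d\la M\ra\le2(1+\gamma)|\nabla U|^2dt,
$$
where $M$ is a local martingale. Let $m_0=\eta/(1+\gamma)$ and let $\Phi\ge0$ satisfy $0\le\Phi''\le m_0\Phi'$. By \eqref{g} and Young's inequality,
\be\label{Phi}
d\Phi(U)\le\Phi'(U)\big(-2\eta|\nabla U|^2+C(1+|A|^2)\big)dt+\Phi'(U)\,dM .
\ee
Take $\Phi(s)=s$. Localization and the BDG inequality exclude exit from $\B$ and give \eqref{one1}. Hence $M$ is square integrable, and applying $\Eo$ gives \eqref{one2}.

Take $\Phi(s)=e^{m_0s}$. Then $\exp\big(m_0(U(R_t)-U(R_0))-C\int_0^t(1+|A|^2)ds\big)$ is a positive supermartingale starting at $1$. Its supremum exceeds $\lambda$ with probability at most $1/\lambda$, so the square root of the supremum has mean at most $2$. This proves (ii) with $m=m_0/4$.

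Take $\Phi_\ell(s)=m_0^{-1}\log(1+e^{m_0(s-\ell)})$. Then $0\le\Phi_\ell'\le1$ and
$$
\eta\,\E\Eo\int_0^T1_{\{U\ge\ell\}}|\nabla U|^2dt\le\E\Eo\Phi_\ell(U(R_0))+C\,\E\Eo\int_0^T\Phi_\ell'(U)(1+|A|^2)dt .
$$
By \eqref{one1}, $\Phi'_\ell(U)\to0$ in measure as $\ell\to\infty$, uniformly over the family. This proves (iii).

For (iv), let $d\Gamma=(A+c)\Gamma dt+\sum_jb_j\Gamma dW^j$, $\Gamma_0=I$. This matrix is invertible and does not depend on $\omega^\circ$. The process $\bar R=\Gamma^{-1}R$ satisfies
\be\label{bar}
d\bar R=-\Gamma^{-1}\nabla U(\Gamma\bar R)\,dt+\sqrt2\,\Gamma^{-1}dB .
\ee
For a.e.\ fixed $\omega$, this is an equation on $\Omega^\circ$ with deterministic coefficients. The laws $\bar\mu_t$ of $\bar R_t$ have uniformly bounded support and solve
$$
\partial_t\bar\mu=\dv\big(\Gamma^{-1}(\Gamma^{-\top}\nabla\bar\mu+F\bar\mu)\big),\qquad F=\nabla U(\Gamma\,\cdot).
$$
Let a superscript $\eps$ denote convolution with a Gaussian of variance $\eps$. Since $\Gamma$ is constant in space,
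$$
\frac d{dt}\int\bar\mu^\eps\log\bar\mu^\eps=-\int\frac{\Gamma^{-\top}\nabla\bar\mu^\eps\cdot(\Gamma^{-\top}\nabla\bar\mu^\eps+(F\bar\mu)^\eps)}{\bar\mu^\eps}\le-\frac12\int\frac{|\Gamma^{-\top}\nabla\bar\mu^\eps|^2}{\bar\mu^\eps}+\frac12G,
$$
where we used $|(F\bar\mu)^\eps|^2\le\bar\mu^\eps(|F|^2\bar\mu)^\eps$. Convolution does not increase the initial entropy, and entropy and Fisher information are lower semicontinuous as $\eps\to0$. Finally $\det\Gamma=1$ by \eqref{bc}, so the change of variables $R=\Gamma\bar R$ gives \eqref{one4}.
\end{proof}

In the next lemma $\Omega$ and $R_0$ are fixed, while for each $n$ we are given a filtration, Brownian motions $W_n$, and coefficients $b^n,c^n$ satisfying \eqref{bc}. The corresponding stress functional is denoted by $\tau^n[\cdot]$.

\begin{lem}\label{stab}
Let $A_n,A_n'$ be admissible for the $n$-th filtration and bounded in $L^2(\Omega\times(0,T))$, with solutions $R^n,R'^n$.

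(i) If $A_n-A_n'\to0$ in $L^1$, then $R^n_t-R'^n_t\to0$ in probability for every $t$, and $\tau^n[A_n]-\tau^n[A_n']\to0$ in $L^1$.

(ii) Suppose $W^j_n\to W^j$ uniformly in probability for each $j$, and $(A_n,b^n,c^n)\to(A,b,c)$ in $L^2$, where the limit is again a system as above. Then $R^n\to R$ uniformly in probability, $\tau^n[A_n]\to\tau[A]$ in $L^2$, $G^n\to G$ in $L^1$, and $N^n_t\to N_t$ in probability for every $t$.
\end{lem}

\begin{proof}
(i) Since $U$ is convex and both solutions lie in $\B$, It\^o's formula gives
$$
\E\Eo\Big(e^{-C\int_0^t(1+|A_n|)ds}|R^n_t-R'^n_t|^2\Big)\le4\,\E\int_0^T|A_n-A_n'|\,ds\to0 .
$$
By \eqref{one1}, outside a set of arbitrarily small measure both processes lie in a compact subset of $\B$ independent of $n$. So the difference of the two values of $R\otimes\nabla U(R)$ tends to zero in measure. It is bounded in $L^2$, and hence tends to zero in $L^1$.

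(ii) Modify $\nabla U$ outside a compact subset of $\B$ so that it becomes Lipschitz, and apply Proposition \ref{kp}. As $R$ stays in $\B$, exhausting $\B$ gives $R^n\to R$. By Lemma \ref{one}(iii) and Vitali's theorem, $\nabla U(R^n)\to\nabla U(R)$ in $L^2$, which gives the convergence of the stresses and of $G^n$. Moreover $\xi^n_t\to\xi_t$ in probability on $\Omega\times\Omega^\circ$, and $\Eo(\xi^n_T)^2$ is bounded in probability by \eqref{one3}. Therefore $\Eo|\xi^n_t-\xi_t|\to0$ in probability.
\end{proof}

We now prove the key inequality. Its weight depends on only one of the two histories.

\begin{prop}\label{mono}
For every $L\ge1$ there is a constant $C_L$ with the following property. Let $A,A'$ be admissible, let $G,N$ be associated with $A$, and put
\be\label{w}
w_t=(L-\cE_0-N_t)^+\exp\Big(-C_L\int_0^t(1+|A|^2+G)\,ds\Big).
\ee
Then
\be\label{mono1}
\frac\nu5\,\E\int_0^Tw\,|A'-A|^2dt\le\E\int_0^Tw\,\big(\nu(A'-A)+\tau[A']-\tau[A]\big):(A'-A)\,dt .
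\ee
\end{prop}

\begin{proof}
Primes refer to $A'$. Write $\tau=\tau[A]$, $\tau'=\tau[A']$, $\delta A=A'-A$, $\delta\tau=\tau'-\tau$ and $D_t=\int_0^t|\delta A|^2ds$.

Fix $\omega$ and let $\Gamma$ be the matrix associated with $A$ in \eqref{bar}. The process $\Gamma^{-1}R'$ solves \eqref{bar} with the additional drift $\Gamma^{-1}\delta A\,R'$, and this equation has pathwise uniqueness. By Girsanov's theorem on $\Omega^\circ$, the $\po$-law of $R'|_{[0,t]}$ is the law of $R|_{[0,t]}$ under $Z_t\po$, where
$$
Z_t=\exp\Big(\frac1{\sqrt2}\int_0^t\delta A\,R\cdot dB-\frac14\int_0^t|\delta A\,R|^2ds\Big).
$$
Since $|R|\le1$, we have $\Eo Z_t^2\le e^{D_t/2}$ and $\Eo(Z_t\log Z_t)\le D_t/4$. The Cauchy--Schwarz inequality and the entropy inequality give
\begin{gather}
|\delta\tau_t|^2=\big|\Eo\big((Z_t-1)R_t\otimes\nabla U(R_t)\big)\big|^2\le(e^{D_t/2}-1)\,G_t,\label{m1}\\
\cE'_t-\cE_0=\Eo\big(Z_t(U(R_t)-U(R_0))\big)\le m^{-1}(D_t/4+\log N_t).\label{m2}
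\end{gather}

Let $\eps=\nu/5$. By \eqref{m2} there is a constant $\Lambda_L\ge\eps$ such that $\cE'_t\le\Lambda_L(1+D_t)$ whenever $w_t>0$. Define
$$
\chi(s)=\min\{1,\ \eps\Lambda_L^{-1}\log(1+s)\},\qquad V=\chi(D)\cE'+\eps D .
$$
Then $\chi(s)\le s$, and $\chi'(D)\cE'\le\eps$ on $\{w>0\}$. On this set, \eqref{one2} and \eqref{g} yield
$$
dV\le\big(2\eps|\delta A|^2+\chi(D)(\tau':A'-4\eta G'+C)\big)dt+\chi(D)\sum_j\tau':b_j\,dW^j .
$$
We insert $\tau':A'=\delta\tau:\delta A+\tau':A+\tau:\delta A$ and use
\begin{align*}
\chi(D)(\tau':A-4\eta G'+C)&\le C(1+|A|^2)D,\\
\chi(D)\,\tau:\delta A&\le\eps|\delta A|^2+CGD,\\
(1-\chi(D))\,|\delta\tau:\delta A|&\le\eps|\delta A|^2+C(L)\,GD .
\end{align*}
The last line follows from \eqref{m1}, because $\chi(D)<1$ forces $D\le e^{\Lambda_L/\eps}$. Since $\eps D\le V$, for a suitable $C_L$ we obtain, on $\{w>0\}$,
$$
dV\le\big(\delta\tau:\delta A+4\eps|\delta A|^2+C_L(1+|A|^2+G)V\big)dt+\chi(D)\sum_j\tau':b_j\,dW^j .
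$$
The first factor in \eqref{w} is nonincreasing, $V\ge0$ and $V_0=0$. Hence
$$
0\le w_TV_T\le\int_0^Tw\big(\delta\tau:\delta A+4\eps|\delta A|^2\big)dt+\sum_j\int_0^Tw\,\chi(D)\,\tau':b_j\,dW^j .
$$
The last term has mean zero by \eqref{one1}, and \eqref{mono1} follows.
\end{proof}

\subsection{Approximate solutions and uniform estimates}\label{sapp}

Let $\phi_t$ be the stochastic flow of $d\phi=\sum_j\sigma_j(\phi)\circ dW^j$. It consists of smooth volume-preserving diffeomorphisms, and for smooth $\zeta$ the function $\zeta_t=\zeta\circ\phi_t^{-1}$ solves
\be\label{zeta}
d\zeta_t=\frac12\sum_j\cT_j^2\zeta_t\,dt-\sum_j\cT_j\zeta_t\,dW^j,
\ee
see \cite[Chapters 4 and 6]{Kun}. Let $v$ be progressively measurable and divergence-free, with paths in $L^2(0,T;H^1)$. The field $v^*=(\nabla\phi)^{-1}v\circ\phi$ has the same properties. Let $Y$ be its flow (Proposition \ref{dl}), which is adapted, being a limit of flows of mollified fields. By the It\^o--Wentzell formula, $X(t,y)=\phi_t(Y(t,y))$ satisfies, for a.e.\ $y$,
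\be\label{X}
dX=v(t,X)\,dt+\sum_j\sigma_j(X)\circ dW^j,\qquad X(0,y)=y .
\ee
Each $X(t,\cdot)$ is measure-preserving and essentially invertible. Thus
$$
(Ka)(\omega,t,y)=a(\omega,t,X(\omega,t,y))
$$
defines a surjective isometry of every $L^p(\Omega\times Q_T)$.

We apply Section \ref{sdb} on the probability space $\Omega\times\T$, the label $y$ being known at time zero, with
\be\label{lag}
b_j=\nabla\sigma_j(X),\qquad c=\frac12\sum_j\nabla(\cT_j\sigma_j)(X),
\ee
and with $R_0=R_0(y,\omega^\circ)$ of $\po$-density $f_0(y,\cdot)$. Conditions \eqref{bc} hold by {\bf (H1)}. If $\E\int_0^T\|\nabla v\|^2dt<\infty$, we call $K^{-1}\tau[K\nabla v]\in L^2(\Omega\times Q_T)$ the \emph{stress generated by $v$}. Its restriction to $[0,t]$ depends only on $v$ and $W$ up to time $t$.

Let $J_n$ be convolution in $x$ with a smooth even probability density supported in the ball of radius $1/n$. Divide $[0,T]$ into intervals $[t_i,t_{i+1})$ of equal length $\delta_n$, to be chosen below. On $[t_i,t_{i+1})$ put
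$$
v_n=J_nu_n(t_i),\qquad\theta_n=\min\{1,\ n/\|u_n(t_i)\|\},
$$
let $\tau_n$ be the stress generated by $v_n$, and solve
\be\label{app}
du_n=P\big(\nu\Delta u_n-\theta_nv_n\cdot\nabla u_n+\dv J_n\tau_n\big)dt+\frac12\sum_jL_j^2u_n\,dt-\sum_jL_ju_n\,dW^j,
\ee
starting from $u_n(0)=u_0$. Once $u_n(t_i)\in L^2(\Omega;H)$ is known, so are $v_n$ and $\tau_n$ up to $t_{i+1}$. Then \eqref{app} is a linear coercive equation with bounded coefficients and a square integrable force. By \cite{KR} and induction on $i$, it has a unique solution in $L^2(\Omega;C([0,T];H)\cap L^2(0,T;H^1))$, adapted to the filtration of $W$.

\begin{lem}\label{ues}
The steps $\delta_n$ can be chosen so that, for all large $n$,
\be\label{ues1}
\E\sup_{t\le T}\|u_n\|^2+\E\int_0^T\big(\|\nabla u_n\|^2+\|\tau_n\|^2+n^2\|v_n-J_nu_n\|_{H^1}^2\big)dt\le C\big(1+\|u_0\|^2+\cF(f_0)\big).
\ee
\end{lem}

\begin{proof}
By \eqref{app}, for $t\in[t_i,t_{i+1})$,
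$$
\E\|v_n(t)-J_nu_n(t)\|_{H^1}^2\le C_n\E\|u_n(t)-u_n(t_i)\|_{H^{-2}}^2\le C_n'\,\E\int_{t_i}^{t_{i+1}}(\|u_n\|^2+\|\tau_n\|^2)ds,
$$
where $C_n'$ does not depend on $\delta_n$. Choosing $C_n'\delta_n\le n^{-2}$, we get
\be\label{ues2}
\E\int_0^T\|v_n-J_nu_n\|^2_{H^1}dt\le n^{-2}\,\E\int_0^T(\|u_n\|^2+\|\tau_n\|^2)dt .
\ee
Since $L_j$ is skew-symmetric on $H$, It\^o's formula gives the pathwise identity
\be\label{ues3}
\frac12\|u_n(t)\|^2+\nu\int_0^t\|\nabla u_n\|^2ds=\frac12\|u_0\|^2-\int_0^t(\tau_n,\nabla J_nu_n)ds .
\ee
We add \eqref{one2}, for the dumbbells driven by $v_n$, and integrate over $\Omega\times\T$:
\be\label{ues4}
\begin{split}
\E\Big[\frac12\|u_n(t)\|^2+\nu\int_0^t\|\nabla u_n\|^2ds&+\int_{\T}\Big(\cE^n_t+\int_0^t\Eo g^n\,ds\Big)dy\Big]\\
&=\frac12\|u_0\|^2+\la f_0,U\ra+\E\int_0^t(\tau_n,\nabla(v_n-J_nu_n))ds .
\end{split}
\ee
By \eqref{g}, $\int_{\T}\Eo g^ndy\ge4\eta\|\tau_n\|^2-C$. By \eqref{ues2}, the last term is at most $n^{-1}\E\int_0^T(\|u_n\|^2+\|\tau_n\|^2)dt$, which is finite and can be absorbed for large $n$. With \eqref{elem}, this gives \eqref{ues1} with the supremum outside the expectation. Identity \eqref{ues3} then completes the proof.
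\end{proof}

Next we isolate the effect of the projection $P$ on the noise. For divergence-free $u$ we have $\dv(\sigma_j\cdot\nabla u)=\dv(u\cdot\nabla\sigma_j)$. Therefore
$$
L_ju=\cT_ju-\cC_ju,\qquad \cC_ju=(I-P)(u\cdot\nabla\sigma_j),
$$
where $\cC_j$ has order zero, and $L_j^2u=\cT_j^2u-(\cT_j\cC_j+\cC_jL_j)u$. Let $z_n$ solve
\be\label{z}
dz_n=\Big(\nu\Delta z_n+\frac12\sum_j\big(\cT_j^2z_n-(\cT_j\cC_j+\cC_jL_j)u_n\big)\Big)dt+\sum_j(\cC_ju_n-\cT_jz_n)dW^j
\ee
with $z_n(0)=0$. In the $H^1$ energy estimate for \eqref{z}, the terms of highest order containing $\cT_j$ cancel. The remaining terms are bounded by $C(\|z_n\|_{H^1}+\|u_n\|_{H^1})(\|z_n\|_{H^2}+\|u_n\|_{H^1})$. Hence
\be\label{z1}
\E\int_0^T\|z_n\|_{H^2}^2dt\le C\,\E\int_0^T\|u_n\|_{H^1}^2dt\le C .
\ee
For a matrix field $F$ put $\Pi F=F-(\Delta^{-1}\dv\dv F)I$. Then $P\dv F=\dv\Pi F$, and $\Pi$ is bounded on $L^p$ for $1<p<\infty$. The difference $r_n=u_n-z_n$ satisfies
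$$
dr_n=\Big(\dv S_n+\frac12\sum_j\cT_j^2r_n\Big)dt-\sum_j\cT_jr_n\,dW^j,\qquad S_n=\nu\nabla r_n+\Pi(J_n\tau_n-\theta_nu_n\otimes v_n).
$$
By \eqref{zeta} and the product rule, $d(r_n,\zeta_t)=-(S_n,\nabla\zeta_t)dt$. After a change of variables, this is the pathwise equation
\be\label{r}
\partial_t(r_n\circ\phi)=\dv\big((S_n\circ\phi)(\nabla\phi)^{-\top}\big),\qquad(r_n\circ\phi)(0)=u_0 .
\ee

\subsection{Tightness of approximate solutions}

Subscripts $w$ and $w^*$ indicate weak and weak-* topologies. Let
$$
\mathcal Y_u=L^2(0,T;H)\cap L^2_w(0,T;H^1)\cap L^\infty_{w^*}(0,T;H),
$$
$$
\mathcal Y=\mathcal Y_u\times L^2_w(Q_T)\times L^2(0,T;H^1)\times C([0,T];C^2(\T;\T))\times C([0,T];\R^{\mathbb N}).
$$

\begin{lem}\label{tight}
Along a subsequence, the scheme can be realized on one probability space, with Brownian motions $W_n$ and their flows $\phi_n$, in such a way that
$$
(u_n,\tau_n,z_n,\phi_n,W_n)\to(u,\bar\tau,z,\phi,W)\quad\text{in }\mathcal Y,\qquad v_n-J_nu_n\to0\quad\text{in }L^2(0,T;H^1),
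$$
almost surely. The $W^j$ are independent Brownian motions for the augmented filtration of $(u,W)$, and $\phi$ is their flow. Moreover, almost surely,
\be\label{path}
\Theta:=\sup_n\Big(\sup_{t\le T}\|u_n\|+\|(u_n,v_n,z_n)\|_{L^2(0,T;H^1)}+\|\tau_n\|_{L^2(Q_T)}+\|\nabla\phi_n\|_{L^\infty(Q_T)}\Big)<\infty .
\ee
\end{lem}

\begin{proof}
By \eqref{ues1}, \eqref{z1} and \cite[Lemma 2.1]{FG}, the sequence $u_n$ is bounded in probability in $W^{1/3,2}(0,T;H^{-d-1})$, and $z_n$ in $W^{1/3,2}(0,T;L^2)$. The compactness theorem \cite[Theorem 2.1]{FG} shows that $u_n$ is tight in $L^2(0,T;H)$ and $z_n$ in $L^2(0,T;H^1)$. Closed balls are compact and metrizable in the weak and weak-* topologies involved. So the laws are tight on $\mathcal Y$, and Proposition \ref{sj} applies.

On the original space, all the variables are Borel functions of $W$. Their copies are therefore the same functions of $W_n$. Thus they solve the scheme driven by $W_n$ and satisfy \eqref{ues1}. A further extraction gives the convergence of $v_n-J_nu_n$.

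The law of $(\phi_n,W_n)$ does not depend on $n$, so $\phi$ is the flow of $W$. The increments of $W_n$ after time $t$ are independent of $(u_n,W_n)|_{[0,t]}$, and this property passes to the limit. Finally, weakly and weakly-* convergent sequences are bounded, which gives \eqref{path}.
\end{proof}

From now on $(\Omega,\p)$ denotes the new space. We write $X_n,K_n,\tau^n[\cdot]$ for the objects of Section \ref{sapp} associated with $(v_n,W_n)$, and $X,K,\tau[\cdot]$ for those associated with $(u,W)$. By lower semicontinuity, $u$ and $\bar\tau$ inherit the bounds \eqref{ues1}. Also $\nabla u_n\rightharpoonup\nabla u$ and $\tau_n\rightharpoonup\bar\tau$ in $L^2(\Omega\times Q_T)$.

\subsection{Proof of Theorem \ref{main}}

We pass to subsequences without relabelling. A sequence is called \emph{$2$-equi-integrable} if its squares are uniformly integrable. The product of such a sequence with an $L^2$-bounded sequence is uniformly integrable, and it tends to zero in $L^1$ if either factor tends to zero in measure.

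\medskip
{\bf Step (i)}: Convergence of trajectories. Almost surely, $v_n\to u$ in $L^2(Q_T)$, and hence $(\nabla\phi_n)^{-1}v_n\circ\phi_n\to(\nabla\phi)^{-1}u\circ\phi$ in $L^1(Q_T)$. By Proposition \ref{dl}, $X_n\to X$ in measure. So the coefficients \eqref{lag} converge in $L^2$.

Approximating by bounded functions continuous in $x$, we find that $K_n\to K$ strongly on $L^p(\Omega\times Q_T)$ for $1\le p<\infty$. The identity $K_n^{-1}-K^{-1}=K_n^{-1}(K-K_n)K^{-1}$ shows that $K_n^{-1}\to K^{-1}$ strongly as well.

By \eqref{path}, almost surely $\theta_n=1$ for large $n$, and $u_n,v_n$ are bounded in $L^{2+4/d}(Q_T)$. Consequently, with $p=1+1/d$,
\be\label{conv}
\theta_nu_n\otimes v_n\to u\otimes u\quad\text{in }L^p(Q_T)\text{ almost surely}.
\ee

{\bf Step (ii)}: An inequality from the momentum equation. By Proposition \ref{dec}, there are numbers $\lambda_n\to\infty$ such that
$$
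a_n=\nabla u_n1_{\{|\nabla u_n|\le\lambda_n\}}-\nabla u
$$
is $2$-equi-integrable on $\Omega\times Q_T$. We have $\tr a_n=0$, $a_n\rightharpoonup0$ in $L^2$, and $a_n-\nabla(u_n-u)\to0$ in $L^1$. By Jensen's inequality, $J_na_n$ is $2$-equi-integrable too. We claim that, along a subsequence,
\be\label{flux}
(\nu J_na_n+\tau_n-\bar\tau):J_na_n\rightharpoonup\Xi\quad\text{in }L^1(\Omega\times Q_T),\qquad\text{where }\Xi\le0 .
\ee

Write $\mathcal P_nF=(F\circ\phi_n)(\nabla\phi_n)^{-\top}$, and define $\mathcal P$ in the same way with $\phi$. Put $r=u-z$ and $S=\nu\nabla r+\Pi(\bar\tau-u\otimes u)$. Almost surely $\mathcal P_nS_n\rightharpoonup\mathcal PS$ in $L^p(Q_T)$, so \eqref{r} holds for $r$ and $S$. The difference $\tilde r_n=r_n\circ\phi_n-r\circ\phi$ vanishes at $t=0$, tends to zero in measure, and solves
$$
\partial_t\tilde r_n=\dv(\mathcal P_nF_n+E_n),\qquad F_n=\nu\nabla(u_n-u)+\Pi J_n(\tau_n-\bar\tau),
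$$
where
$$
E_n=\mathcal P_n\big(\nu\nabla(u-z_n)+\Pi(J_n\bar\tau-\theta_nu_n\otimes v_n)\big)-\mathcal PS .
$$
Fix $l$ and restrict to $\{\Theta\le l\}\times Q_T$. There $\tilde r_n$, $\nabla\tilde r_n$ and $\mathcal P_nF_n$ are bounded in $L^2$. By Lemma \ref{tight}, \eqref{conv} and bounded convergence in $\omega$, we have $E_n\to0$ in $L^p$. The sequence $(a_n\circ\phi_n)\nabla\phi_n$ is $2$-equi-integrable, and its difference from $\nabla\tilde r_n$ tends to zero in measure. Lemma \ref{dc} gives
$$
(F_n:a_n)\circ\phi_n=\mathcal P_nF_n:\big((a_n\circ\phi_n)\nabla\phi_n\big)\rightharpoonup0\quad\text{in }L^1(\{\Theta\le l\}\times Q_T).
$$
The products $F_n:a_n$ are uniformly integrable on $\Omega\times Q_T$, and $\phi_n\to\phi$ uniformly, almost surely. So we can remove the composition and let $l\to\infty$. Since $\tr a_n=0$, the operator $\Pi$ drops out, and
\be\label{flux1}
\big(\nu a_n+J_n(\tau_n-\bar\tau)\big):a_n\rightharpoonup0\quad\text{in }L^1(\Omega\times Q_T).
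\ee

Let $\psi$ be the product of the indicator of an event and a nonnegative continuous function of $(t,x)$. The commutator of $J_n$ with multiplication by $\psi$ tends to zero in the operator norm of $L^2$, and $|J_na_n|^2\le J_n|a_n|^2$. Hence \eqref{flux1} implies
$$
\limsup_{n\to\infty}\E\int_{Q_T}\psi\,(\nu J_na_n+\tau_n-\bar\tau):J_na_n\le0 .
$$
Together with the Dunford--Pettis theorem, this proves \eqref{flux}.

\medskip
{\bf Step (iii)}: Identification of the stress. Put $A=K\nabla u$. We shall prove
\be\label{ident}
\bar\tau=K^{-1}\tau[A].
\ee
The field $\nabla u$ need not be adapted to the filtration of $W_n$, so we first approximate it. For fixed $l$, the bounded fields $\nabla J_lu_n/(1+l^{-1}|\nabla J_lu_n|)$ converge in $L^2(\Omega\times Q_T)$ as $n\to\infty$. Their limits converge to $\nabla u$ as $l\to\infty$. A diagonal choice gives fields $\hat a_n$, progressively measurable for the filtration of $W_n$, with $\hat a_n\to\nabla u$ in $L^2(\Omega\times Q_T)$. The processes
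$$
A_n=K_n\hat a_n,\qquad A_n'=K_nJ_n\big(\nabla u_n1_{\{|\nabla u_n|\le\lambda_n\}}\big)
$$
are admissible. By Step (i) and \eqref{ues1},
\be\label{AA}
A_n\to A\ \text{ in }L^2,\qquad A_n'-K_n\nabla v_n\to0\ \text{ in }L^1,\qquad K_n^{-1}(A_n'-A_n)-J_na_n\to0\ \text{ in }L^2 .
\ee
Lemma \ref{stab} then gives
\be\label{tt}
K_n^{-1}\tau^n[A_n]\to K^{-1}\tau[A]\ \text{ in }L^2,\qquad K_n^{-1}\tau^n[A_n']-\tau_n\to0\ \text{ in }L^1,
\ee
and the last sequence is bounded in $L^2$ by \eqref{one1}. Set
$$
\Xi_n=\big(\nu(A_n'-A_n)+\tau^n[A_n']-\tau^n[A_n]\big):(A_n'-A_n).
$$
By \eqref{AA} and \eqref{tt}, up to an error tending to zero in $L^1$, $K_n^{-1}\Xi_n$ equals
$$
(\nu J_na_n+\tau_n-\bar\tau):J_na_n+(\bar\tau-K^{-1}\tau[A]):J_na_n .
$$
Since $J_na_n\rightharpoonup0$ in $L^2$, \eqref{flux} shows that $K_n^{-1}\Xi_n\rightharpoonup\Xi\le0$ in $L^1$.

Fix $L$, and let $w_n$ and $w$ be the weights \eqref{w} associated with $A_n$ and $A$. They take values in $[0,L]$, and $w_n\to w$ in measure by Lemma \ref{stab}(ii). Hence $K_n^{-1}w_n\to K^{-1}w$ boundedly in measure. By Proposition \ref{mono},
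$$
\frac\nu5\limsup_{n\to\infty}\E\int_{Q_T}w_n|A_n'-A_n|^2\le\lim_{n\to\infty}\E\int_{Q_T}(K_n^{-1}w_n)(K_n^{-1}\Xi_n)=\E\int_{Q_T}(K^{-1}w)\,\Xi\le0 .
$$
Thus $A_n'-A_n\to0$ in measure on $\{w>0\}=\{\cE_0+N_t<L\}$. These sets exhaust $\Omega\times Q_T$ as $L\to\infty$, so $A_n'-A_n\to0$ in $L^1$. Lemma \ref{stab}(i) and \eqref{tt} now give $\tau_n\to K^{-1}\tau[A]$ in $L^1$, which proves \eqref{ident}. By \eqref{AA}, we also have $K_n\nabla v_n-A_n\to0$ in $L^1$.

\medskip
{\bf Step (iv)}: Passage to the limit. Let $R$ solve \eqref{sde} with $A=K\nabla u$ and the coefficients \eqref{lag}. Let $\mu_t(y,\cdot)$ be its $\po$-density, given by Lemma \ref{one}(iv). Define
$$
f(t,X(t,y),\cdot)=\mu_t(y,\cdot),\qquad\text{so that}\qquad\la f(t),\psi\ra=\int_{\T}\Eo\psi\big(X(t,y),R_t(y)\big)dy .
$$
It\^o's formula for $\psi(X,R)$, integrated over $\T\times\Omega^\circ$, gives \eqref{wfp}. The bounds on $f$ in \eqref{main1} follow from \eqref{one1} and \eqref{one4}, since $\cF(f)$ differs from $\la f,\log f+U\ra$ by a constant and
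$$
\cD(f)\le2\iint\frac{|\nabla_Rf|^2}f+2\la f,|\nabla U|^2\ra .
$$

By \eqref{ident}, $\bar\tau=\tau(f)$. Lemma \ref{tight}, \eqref{conv} and Proposition \ref{kp} allow us to pass to the limit in \eqref{app}. This gives \eqref{wns} for a.e.\ $t$. The right-hand side is continuous in $t$ and $u\in L^\infty(0,T;H)$, so $u$ has a weakly continuous version satisfying \eqref{wns} for all $t$.

Finally, by Step (iii) and Lemma \ref{stab}, the dumbbells driven by $v_n$ converge to $R$ in probability at each time. As $U$ and $g^n$ are bounded below, Fatou's lemma applies in \eqref{ues4} for a.e.\ $t$, and the last term there tends to zero. Subtracting the mean of \eqref{one2} for $R$ gives \eqref{main2}. \qed

\begin{rem}
The choice $\sigma_j=0$ is allowed. On the torus, for $k>1$ and unit polymer density, Theorem \ref{main} therefore removes the $\log^2$ assumption from \cite{Mas}. Whether that assumption is needed is asked in the remark following the main theorem of \cite{Mas}.
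\end{rem}

\section{The FENE model with strong noise}

We now examine what happens when {\bf (H3)} fails. Assumptions {\bf (H1)} and {\bf (H2)} remain in force.

\subsection{The coupled system with isotropic noise}

Call the noise \emph{isotropic} if $\gamma(x,\n)=\gamma$ for all $x$ and $\n$.

\begin{example}
Take the fields $\lambda a\cos(\xi\cdot x)$ and $\lambda a\sin(\xi\cdot x)$, where $(a,\xi)$ runs through $(\sqrt{2d}\,e_l,e_i)$ and $(e_i-e_l,e_i+e_l)$ for $i<l$. They are divergence-free, and
$$
2\gamma(x,\n)=\lambda^2\sum_{i<l}\big(2d\,\n_i^2\n_l^2+(\n_i^2-\n_l^2)^2\big)=\lambda^2(d-1).
$$
So every $\gamma>0$ is attained by an isotropic noise with finitely many modes.
\end{example}

\begin{thm}\label{sharp}
Suppose {\bf (H1)} and {\bf (H2)} hold and the noise is isotropic with $\gamma>0$. For any $T>0$, problem \eqref{ns}--\eqref{ic} has a finite energy martingale solution on $[0,T]$ if and only if $k>1+\gamma$.
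\end{thm}

In particular, for $k\le1$ an arbitrarily weak isotropic noise rules out finite energy solutions, although they exist without noise \cite{Mas}. The proof uses the following Lagrangian form of an arbitrary solution.

\begin{lem}\label{lagr}
Let $k>0$ and let $(u,f)$ be a finite energy martingale solution. Let $X$ be given by \eqref{X} with $v=u$, let $A=\nabla u(X)$, and define $b_j,c$ by \eqref{lag}. On $\Omega\times\T$, the process $\mu_t=f(t,X(t,y),R)\,dR$ has a weakly continuous modification with values in the probability measures on $\overline\B$. For $\psi\in C^2(\overline\B)$,
\be\label{mu}
d\mu_t(\psi)=\mu_t(\cL\psi)\,dt+\sum_j\mu_t(b_jR\cdot\nabla\psi)\,dW^j,
\ee
where
$$
\cL\psi=\Delta\psi+\big((A+c)R-\nabla U\big)\cdot\nabla\psi+\frac12\sum_j\nabla^2\psi(b_jR,b_jR).
$$
\end{lem}

\begin{proof}
Let $\psi=\psi(R)$ be smooth. Set $F=\int_\B f\psi\,dR$, $\beta_j=\int_\B f\cX_j\psi\,dR$ and
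$$
\alpha=\int_\B f\Big((\nabla u\,R-\nabla U)\cdot\nabla\psi+\Delta\psi+\frac12\sum_j\cX_j^2\psi\Big)dR .
$$
Then $F$ and $\sum_j\beta_j^2$ are bounded, and $\alpha\in L^1(Q_T)$ almost surely by \eqref{elem}. Use product test functions in \eqref{wfp}, and apply the product rule with \eqref{zeta}. Denoting composition with $\phi$ by a tilde, we obtain
$$
d\tilde F+\dv(u^*\tilde F)\,dt=\tilde\alpha\,dt+\sum_j\tilde\beta_j\,dW^j
$$
in distributions. Mollify this equation in space and evaluate it along the absolutely continuous adapted curves $Y(\cdot,y)$. The commutator tends to zero in $L^1(Q_T)$ almost surely, by Proposition \ref{dl}. Since $Y(t,\cdot)$ preserves measure, all terms converge in measure on $\Omega\times\T$. This gives the integrated form of \eqref{mu} for each fixed $t$.

Its right-hand side is continuous in $t$. Taking a countable dense set of $\psi$, and using $\int_0^T\mu_t(|\nabla U|)dt<\infty$, we obtain the modification and \eqref{mu} for all $\psi\in C^2(\overline\B)$.
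\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is Theorem \ref{main}. Suppose that $k\le1+\gamma$ and that a solution exists.

\medskip
{\bf Step (i)}: We prove that
\be\label{q2}
\int_0^T\la f,q^{-2}\ra\,dt<\infty\quad\text{almost surely}.
\ee
For $0<\eps<1$ let $\psi_\eps=-\log(q+\eps)$ and $Q_\eps=\la f,(q+\eps)^{-2}\ra$. By isotropy,
$$
\frac12\sum_j\cX_j^2\psi_\eps\ge\frac{4\gamma|R|^4}{(q+\eps)^2}-\frac C{q+\eps}\ge\frac{2\gamma}{(q+\eps)^2}-C .
$$
Since $f$ has zero trace, integration by parts gives $|\la f,\Delta\psi_\eps-\nabla U\cdot\nabla\psi_\eps\ra|\le2(\cD(f)Q_\eps)^{1/2}$. Also $|\la f,\nabla u\,R\cdot\nabla\psi_\eps\ra|\le2\|\nabla u\|Q_\eps^{1/2}$. Hence \eqref{wfp} yields
$$
d\la f,\psi_\eps\ra\ge\big(\gamma Q_\eps-C(1+\|\nabla u\|^2+\cD(f))\big)dt+dM_\eps,\qquad d\la M_\eps\ra\le CQ_\eps\,dt,
$$
with a martingale $M_\eps$. By \eqref{elem} and \eqref{fin}, there is a finite random variable $\Lambda$, independent of $\eps$, such that $\gamma\int_0^tQ_\eps ds+M_\eps(t)\le\Lambda$ for all $t$. Stop when $\int_0^tQ_\eps ds$ reaches $l$. Chebyshev's inequality gives
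$$
\p\Big(\int_0^TQ_\eps\,dt\ge l\Big)\le\p(\Lambda\ge\gamma l/2)+C/l .
$$
Letting $\eps\to0$ and then $l\to\infty$ proves \eqref{q2}.

We work on $\Omega\times\T$ from now on. There $\int_0^T\mu_t(q^{-2})dt<\infty$ almost surely. Fix $t_0\in(0,T)$ such that $\mu_{t_0}(q^{-2})<\infty$ almost surely.

\medskip
{\bf Step (ii)}: If $k=1+\gamma$, we prove that almost surely
\be\label{logm}
\sup_{t_0\le t\le T}\mu_t(|\log q|^l)<\infty\quad\text{for every }l\ge1 .
\ee
By \eqref{mu}, the product rule and density of polynomials, $\mu\otimes\mu$ satisfies the analogue of \eqref{mu} with generator
$$
\cL^{(2)}=\cL_{R^1}+\cL_{R^2}+\sum_j(b_jR^1\cdot\nabla_{R^1})(b_jR^2\cdot\nabla_{R^2}).
$$
Let $\Sigma=q(R^1)+q(R^2)+\eps$ and $a=(2+4\gamma)^{-1}$. Using $q(R^1)^{-1}+q(R^2)^{-1}\ge4/\Sigma$, we compute
$$
\cL^{(2)}\Sigma^{-a}\le a\big((1+a)(8+16\gamma)-16k\big)\Sigma^{-a-2}+C(1+|A|)\Sigma^{-a-1}.
$$
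The first coefficient equals $-4a$, so $\cL^{(2)}\Sigma^{-a}\le C(1+|A|^2)\Sigma^{-a}$. Consequently
$$
e^{-C\int_{t_0}^t(1+|A|^2)ds}\,(\mu_t\otimes\mu_t)(\Sigma^{-a})
$$
is a nonnegative local supermartingale. Its value at $t_0$ is at most $\mu_{t_0}(q^{-a})<\infty$, for every $\eps$. By the maximal inequality and monotone convergence, $(\mu_t\otimes\mu_t)\big((q(R^1)+q(R^2))^{-a}\big)$ is almost surely bounded on $[t_0,T]$. Thus $\mu_t(q<\delta)\le C(\omega,y)\delta^{a/2}$ for all $\delta>0$ and $t\ge t_0$, and \eqref{logm} follows.

\medskip
{\bf Step (iii)}: A logarithmic submartingale. Let $\kappa=k/(1+\gamma)\in(0,1]$ and $\rho=1-|R|$. For $t<T$ put
$$
h(t,\rho)=\int_{\rho^2/(4(T-t))}^\infty s^{-(1+\kappa)/2}e^{-s}\,ds .
$$
For $\kappa<1$ this is a multiple of the hitting probability of the origin for a Bessel process. Differentiation shows that
\be\label{h}
h>0,\qquad h_\rho<0,\qquad h_{\rho\rho}+\frac\kappa\rho h_\rho=-h_t\ge0,\qquad\rho|h_\rho|+\rho^2|h_{\rho\rho}|+(T-t)|h_t|\le C .
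\ee
Moreover $h$ is bounded if $\kappa<1$, and $h\le C(1+|\log\rho|)$ if $\kappa=1$. Set
$$
p=2+\gamma,\qquad I_t=\mu_t(h(t,\rho)^p).
$$
The process $I$ is positive and continuous on $[t_0,T)$, where we use \eqref{logm} if $\kappa=1$. As $t\uparrow T$, $h\to0$ locally uniformly in $\rho>0$, while $\mu_t\to\mu_T$ weakly and $\mu_T(\partial\B)=0$. Using \eqref{logm} again if $\kappa=1$, we get
\be\label{I0}
I_t\to0\quad\text{as }t\uparrow T,\ \text{almost surely}.
\ee

Let $\Psi(\rho)$ be nonincreasing. We have $|\nabla U|=k/\rho-k/(1+|R|)$ and $k=\kappa(1+\gamma|R|^2)+O(\rho)$. Dropping the nonnegative term $\Psi'\Delta\rho$, we find for $R\ne0$ that
\be\label{rad}
\cL\Psi(\rho)\ge(1+\gamma|R|^2)\Big(\Psi''+\frac\kappa\rho\Psi'\Big)-C(1+|A|)|\Psi'| .
\ee
For $\Psi=h^p$, \eqref{h} and \eqref{rad} lead to
\be\label{dI}
dI\ge\mu\Big(p(p-1)(1+\gamma|R|^2)h^{p-2}h_\rho^2-C(1+|A|)h^{p-1}|h_\rho|\Big)dt+dM,
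\ee
where $dM=\sum_j\mu(b_jR\cdot\nabla h^p)\,dW^j$. The meaning of \eqref{dI} is that the difference of its two sides is the differential of a nondecreasing process.

To justify this, choose convex functions $\Phi_l\in C^2[0,\infty)$ with $\Phi_l(0)=\Phi_l'(0)=0$, such that $\Phi_l''$ has compact support and increases to $p(p-1)s^{p-2}$. Put $\rho_\eps=1+\eps-(|R|^2+\eps^2)^{1/2}$. This function is smooth, positive and concave on $\overline\B$. It decreases to $\rho$ as $\eps\downarrow0$, and $|\nabla\rho_\eps|+|R||\nabla^2\rho_\eps|\le C$. Apply \eqref{mu}, in its time-dependent form, to $\Phi_l(h(t,\rho_\eps))$ on a compact subinterval of $[t_0,T)$, and drop the nonnegative term containing $\Delta\rho_\eps$.

The remaining drift integrands are dominated by $C_l(\rho^{-2}+|A|^2)$, and the martingale integrands by $C_l\rho^{-1}$. So Step (i) allows us to let $\eps\to0$. The result is \eqref{dI} with $\Phi_l(h),\Phi_l'(h),\Phi_l''(h)$ in place of $h^p$ and its derivatives in $h$. If $\kappa<1$, it suffices to let $l\to\infty$ with $h$ bounded. If $\kappa=1$, we use monotone convergence in the first drift term and dominated convergence in the other terms, since
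$$
\int_{t_0}^T\mu(h^{p-1}|h_\rho|)^2dt\le C\sup_{t_0\le t<T}\mu_t(h^{2p-2})\int_{t_0}^T\mu(\rho^{-2})\,dt<\infty
$$
by \eqref{logm}. This proves \eqref{dI}.

By the Cauchy--Schwarz inequality,
$$
d\la M\ra\le2p^2I\,\mu(\gamma|R|^2h^{p-2}h_\rho^2)\,dt,\qquad\mu(h^{p-1}|h_\rho|)^2\le I\,\mu(h^{p-2}h_\rho^2).
$$
Our choice of $p$ gives $p(p-1)(1+\gamma|R|^2)-p^2\gamma|R|^2\ge p$. With $\mathcal J=\mu(h^{p-2}h_\rho^2)/I$, It\^o's formula yields
$$
d\log I\ge\big(p\mathcal J-C(1+|A|)\mathcal J^{1/2}\big)dt+\frac{dM}I\ge-C(1+|A|^2)dt+\frac{dM}I .
$$
Since $\int_0^T|A|^2dt<\infty$, \eqref{I0} forces the continuous local martingale $\int_{t_0}^tI^{-1}dM$ to tend to $-\infty$ as $t\uparrow T$. A time-changed Brownian motion cannot do so. This contradiction completes the proof.
\end{proof}

\begin{rem}\label{rpass}
The nonexistence proof does not use \eqref{wns}. It therefore applies to \eqref{fp} with any prescribed adapted divergence-free velocity in $L^2(0,T;H^1)$. It does not exclude solutions of infinite dissipation. Whether the coupled system has such solutions for $k\le1+\gamma$ is not decided here.
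\end{rem}

\subsection{The passive equation with arbitrary noise}

For $u=0$, the equation studied in \cite{BT}, weak solutions exist for all values of the parameters once finite dissipation is not required.

\begin{prop}\label{pass}
Suppose {\bf (H1)} and {\bf (H2)} hold, and let $k>0$ be arbitrary. There is a weakly continuous process $f$ of probability measures on $\T\times\overline\B$, adapted to $W$, which has a density for a.e.\ $(\omega,t)$, satisfies $\E\int_0^T\la f,|\nabla U|\ra dt<\infty$, and solves \eqref{wfp} with $u=0$.
\end{prop}

\begin{proof}
We use the local time argument of \cite{CL,JL}. Take $X=\phi_t(y)$ and the coefficients \eqref{lag}. By C\'epa's theorem \cite{Cep}, a stochastic equation with Lipschitz coefficients and a maximal monotone drift, whose domain has nonempty interior, has a unique strong solution. Apply it to $(X,R)$ and the subdifferential of $U$. We obtain a continuous $\overline\B$-valued process $R$ and a continuous process $V$ of finite variation such that
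$$
dR=cR\,dt+\sum_jb_jR\,dW^j+\sqrt2\,dB-dV,\qquad(R-\alpha)\cdot(dV-\nabla U(\alpha)dt)\ge0
$$
for every continuous $\B$-valued path $\alpha$. Taking $\alpha=R\pm\eps e_i$ locally, we see that $dV=\nabla U(R)dt$ while $R\in\B$.

The semimartingale $q(R)\ge0$ satisfies $8|R|^2dt\le d\la q(R)\ra\le C\,dt$. By the occupation formula, $R$ spends zero time on $\partial\B$. Since $V$ has finite variation, $\int_0^Tq(R)^{-1}d\la q(R)\ra<\infty$. Local time is right-continuous in the level, so the local time of $q(R)$ at $0$ vanishes. By \cite[Theorem VI.1.7]{RY}, this means $1_{\{|R|=1\}}R\cdot dV=0$. The variational inequality with $\alpha=\pm e_i/2$ then gives $1_{\{|R|=1\}}dV=0$.

Thus $R$ solves \eqref{sde} with $A=0$, and It\^o's formula for $|R|^2$ gives $\E\Eo\int_0^T|\nabla U(R)|dt\le C$. Define $\la f(t),\psi\ra=\int_{\T}\Eo\psi(X,R)\,dy$. Equation \eqref{wfp} follows from It\^o's formula. For fixed $(\omega,y)$, the laws of the process \eqref{bar} solve a Fokker--Planck equation with nondegenerate diffusion matrix and integrable drift. Nonnegative solutions of such equations are absolutely continuous in space-time \cite[Section 6.3]{BKRS}, so $f$ has a density for a.e.\ $(\omega,t)$.
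\end{proof}

\section{Appendix}

We first state the known results used above, and then prove the div-curl lemma.

\begin{prop}[\cite{Jak}]\label{sj}
Let the points of a topological space $\mathcal Y$ be separated by countably many continuous real functions. Then every tight sequence of laws on $\mathcal Y$ has a subsequence which is the sequence of laws of almost surely convergent $\mathcal Y$-valued random variables on one probability space.
\end{prop}

\begin{prop}[\cite{DL}]\label{dl}
Let $v\in L^1(0,T;W^{1,1}(\T))$ be divergence-free. It has an a.e.\ unique flow $Y$ such that $Y(\cdot,y)$ is an integral curve starting at $y$ for a.e.\ $y$, and each $Y(t,\cdot)$ preserves measure. These maps are essentially invertible. If fields $v_n$ of the same class converge to $v$ in $L^1(Q_T)$, their flows converge to $Y$ in measure. For bounded $F$, the commutator $v\cdot\nabla J_nF-J_n\dv(vF)$ tends to zero in $L^1(Q_T)$.
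\end{prop}

\begin{prop}[{\cite[Lemma 2.1]{DGT}, \cite[Section 5]{KP}}]\label{kp}
Let $W_n^j\to W^j$ uniformly in probability for each $j$, where $W_n$ and $W$ are sequences of independent Brownian motions for their own filtrations. Let $b^n,b$ be progressively measurable, with $b^n\to b$ in $L^2(0,T;\ell^2)$ in probability. Then
$$
\sum_j\int_0^\cdot b_j^n\,dW_n^j\to\sum_j\int_0^\cdot b_j\,dW^j\quad\text{in }L^2(0,T)\text{ in probability}.
$$
For uniformly bounded integrands, the integrals are tight in $C([0,T])$ and the convergence is uniform.

Let $Z_n=M_n+V_n$ be continuous finite-dimensional semimartingales converging uniformly in probability to $Z$, with $\sup_n\E(\la M_n\ra_T+\operatorname{Var}_{[0,T]}V_n)<\infty$. If $F$ is Lipschitz, the solutions of $dR^n=F(R^n)dZ_n$ with a common initial value converge uniformly in probability to the solution of $dR=F(R)dZ$.
\end{prop}

\begin{prop}[{\cite[Lemma 2.3]{FMP}}]\label{dec}
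A bounded sequence $F_n$ in $L^2$ of a finite measure space has a subsequence for which $F_n1_{\{|F_n|\le\lambda_n\}}$ is $2$-equi-integrable for some $\lambda_n\to\infty$. The remainder tends to zero in $L^p$ for every $p<2$.
\end{prop}

The last lemma is a parabolic counterpart of the div-curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}. Splitting a solution by means of a linear parabolic problem is a device also used in \cite{LM,Mas}.

\begin{lem}\label{dc}
Let $\Omega$ be a finite measure space and $1<p<2$. Suppose $r_n$, $\nabla r_n$ and $S_n$ are bounded in $L^2(\Omega\times Q_T)$, $r_n\to0$ in measure, $E_n\to0$ in $L^p(\Omega\times Q_T)$, and for a.e.\ $\omega$,
$$
\partial_tr_n=\dv(S_n+E_n),\qquad r_n(0)=0 .
$$
If $a_n$ is $2$-equi-integrable and $a_n-\nabla r_n\to0$ in measure, then $S_n:a_n\rightharpoonup0$ in $L^1(\Omega\times Q_T)$.
\end{lem}

\begin{proof}
It is enough to prove the assertion for a subsequence of any subsequence. Let $\mathcal HF$ be the solution of $\partial_tr-\Delta r=\dv F$, $r(0)=0$. By the $L^s$ theory of the heat equation, $\mathcal H$ and $\nabla\mathcal H$ are bounded on $L^s(\Omega\times Q_T)$ for $1<s<\infty$. They preserve $2$-equi-integrability. Indeed, a sequence has this property exactly when it can be split into an $L^4$-bounded sequence and one that is uniformly as small as we please in $L^2$.

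By Proposition \ref{dec}, write $S_n-\nabla r_n=F_n+F_n'$, where $F_n$ is $2$-equi-integrable and $F_n'\to0$ in $L^p$. Put $\hat r_n=\mathcal HF_n$ and $\hat S_n=\nabla\hat r_n+F_n$. Then $r_n-\hat r_n=\mathcal H(F_n'+E_n)$ tends to zero in $L^p$, together with its gradient. It follows that $\hat r_n\to0$ in $L^2$, $a_n-\nabla\hat r_n\to0$ in $L^2$, and $S_n-\hat S_n\to0$ in measure. Therefore
$$
S_n:a_n-\hat S_n:\nabla\hat r_n\to0\quad\text{in }L^1 .
$$
Since $\partial_t\hat r_n=\dv\hat S_n$ with $\hat S_n\in L^2$, the local energy identity holds. For $\psi\in C_c^\infty(Q_T)$ it gives
$$
\int_{Q_T}\psi\,\hat S_n:\nabla\hat r_n=\int_{Q_T}\Big(\frac12|\hat r_n|^2\partial_t\psi-\hat r_n\cdot\hat S_n\nabla\psi\Big)\to0\quad\text{in }L^1(\Omega).
$$
The products $\hat S_n:\nabla\hat r_n$ are uniformly integrable, so they converge weakly to zero in $L^1$.
\end{proof}

\begin{thebibliography}{99}

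\bibitem{BFL} E. Balkovsky, A. Fouxon and V. Lebedev, Turbulent dynamics of polymer solutions, {\it Phys. Rev. Lett.} {\bf 84} (2000), 4765--4768.

\bibitem{BS} J. W. Barrett and E. S\"uli, Existence and equilibration of global weak solutions to kinetic models for dilute polymers I, {\it Math. Models Methods Appl. Sci.} {\bf 21} (2011), 1211--1289.

\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner and S. V. Shaposhnikov, {\it Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.

\bibitem{BT} F. Butori and Y. Tahraoui, Turbulent stretching of FENE dumbbell polymer model via special stochastic scaling and singular limits, arXiv:2605.15742.

\bibitem{Cep} E. C\'epa, Probl\`eme de Skorohod multivoque, {\it Ann. Probab.} {\bf 26} (1998), 500--532.

\bibitem{CL} E. C\'epa and D. L\'epingle, Diffusing particles with electrostatic repulsion, {\it Probab. Theory Related Fields} {\bf 107} (1997), 429--449.

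\bibitem{Che} M. Chertkov, Polymer stretching by turbulence, {\it Phys. Rev. Lett.} {\bf 84} (2000), 4761--4764.

\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller, The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$, {\it C. R. Math.} {\bf 349} (2011), 175--178.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, {\it Physica D} {\bf 240} (2011), 1123--1144.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem{FG} F. Flandoli and D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, {\it Probab. Theory Related Fields} {\bf 102} (1995), 367--391.

\bibitem{FT} F. Flandoli and Y. Tahraoui, Stretching of polymers and turbulence: Fokker Planck equation, special stochastic scaling limit and stationary law, arXiv:2410.00520.

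\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal, Analysis of concentration and oscillation effects generated by gradients, {\it SIAM J. Math. Anal.} {\bf 29} (1998), 736--756.

\bibitem{Jak} A. Jakubowski, The almost sure Skorokhod representation for subsequences in nonmetric spaces, {\it Theory Probab. Appl.} {\bf 42} (1997), 167--174.

\bibitem{JL} B. Jourdain and T. Leli\`evre, Mathematical analysis of a stochastic differential equation arising in the micro-macro modelling of polymeric fluids, in {\it Probabilistic Methods in Fluids}, World Scientific, 2003, 205--223.

\bibitem{JLL} B. Jourdain, T. Leli\`evre and C. Le Bris, Existence of solution for a micro-macro model of polymeric fluid: the FENE model, {\it J. Funct. Anal.} {\bf 209} (2004), 162--193.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, {\it J. Soviet Math.} {\bf 16} (1981), 1233--1277.

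\bibitem{Kun} H. Kunita, {\it Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.

\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, {\it Ann. Probab.} {\bf 19} (1991), 1035--1070.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Global existence of weak solutions to some micro-macro models, {\it C. R. Math.} {\bf 345} (2007), 15--20.

\bibitem{LR} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally monotone coefficients, {\it J. Funct. Anal.} {\bf 259} (2010), 2902--2922.

\bibitem{MM} U. Manna and D. Mukherjee, Strong solutions of stochastic models for viscoelastic flows of Oldroyd type, arXiv:1706.05052.

\bibitem{MV} M. Martins Afonso and D. Vincenzi, Nonlinear elastic polymers in random flow, {\it J. Fluid Mech.} {\bf 540} (2005), 99--108.

\bibitem{Mas} N. Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, {\it Invent. Math.} {\bf 191} (2013), 427--500; arXiv:1004.4015.

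\bibitem{OS} M. Ondrej\'at and J. Seidler, A counterexample to the strong Skorokhod representation theorem, {\it Stoch. Partial Differ. Equ. Anal. Comput.} (2025).

\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RSZ} M. R\"ockner, S. Shang and T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, {\it Math. Ann.} {\bf 390} (2024), 3419--3469.

\bibitem{Wan} B. Wang, Well-posedness of fractional stochastic $p$-Laplace equations driven by superlinear transport noise, arXiv:2506.06766.

\end{thebibliography}

\end{document}
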